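\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[round, semicolon, authoryear]{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\cut}{cut}

\setlist[enumerate,1]{label=$\mathrm{(\arabic{enumi})}$}

\begin{document}

\title{Simplicial Complexes of Unbounded {Morse} Height}
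\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Morse height of a complex measures how far it is from having a perfect discrete Morse function. It was recently asked whether the Morse height of a regular complex is always at most two. We show that it is unbounded, already for simplicial complexes of dimension two and over any fixed field. The argument has three parts. First, we bound the progress made by one round of Morse reduction in terms of the gap between ranks and matching numbers in the boundary matrix. Second, we prove that this gap is small, for all submatrices and all fields at once, in a complex built from three random Latin squares. Finally, we use an expansion property to conclude that such a complex with $N$ simplices has Morse height at least $c\log N$. In fact, $c\log N$ rounds of Morse reduction always leave a fixed proportion of its cells, although its Betti numbers are $O(N/\log N)$.
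\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The discrete Morse theory of \citet{Forman1998} replaces a cell complex by a smaller chain complex with the same homology, generated by the critical cells of a gradient vector field. It is a standard preprocessing step in the computation of homology and persistent homology \citep{Harker2014, Mischaikow2013}. The ideal outcome is a \emph{perfect} gradient, whose critical cells are counted by the Betti numbers. Many complexes have no such gradient, and finding one with the fewest critical cells is NP-hard \citep{Joswig2006}.

When a gradient is not perfect, the procedure can be repeated. Indeed, the algebraic version of the theory \citep{Kozlov2005, Skoldberg2006} applies to any chain complex with a distinguished basis, so the Morse complex can be reduced by a second gradient, then by a third, and so on. Over a field, one can continue until the boundary operator vanishes. This iterated reduction was used by \citet{Dlotko2014} to compute homology and persistence. A reduction may create new incidences between the remaining cells, but it may also destroy incidences by cancellation of coefficients. This second effect makes it hard to predict how many rounds are needed.

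A closely related structure is the \emph{depth poset} of \citet{Edelsbrunner2023}. Given a filter on a complex, it records which birth-death pairs have to be cancelled before a given pair becomes shallow, or apparent in the terminology of \citet{Bauer2021}. The least height of a depth poset of a complex is its \emph{Morse height}, an invariant introduced in the recent preprint \citep{Height2026} to quantify the failure to admit a perfect Morse function. It is shown there that complexes of Morse height $h$ exist when the coefficient field has at least $2h$ elements. On the other hand, a preliminary experiment found no regular complex of Morse height greater than two. The following questions are left open in the last section of that work.
\begin{itemize}[label=$\bullet$]
\item Is the Morse height of every regular complex at most two?
\item Can the Morse height be arbitrarily large over a fixed field?
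\end{itemize}

The purpose of this paper is to answer the first question in the negative, within the much smaller class of simplicial complexes. We obtain $2$-dimensional simplicial complexes with $N$ simplices, in which each edge lies in at most three triangles, whose Morse height is at least $c\log N$ for an absolute constant $c>0$. The same complexes work over all fields, so they are also examples for the second question. The bound applies to arbitrary sequences of gradients, whether or not they come from a filter, and it persists if one only wants to bring the number of cells below a small fixed fraction of $N$. Our examples are probabilistic and very large, and we do not claim that the logarithmic order is optimal.

The difficulty in the simplicial setting is that the coefficients cannot be chosen generically: each column of the relevant boundary matrix has three nonzero entries, all equal to $\pm1$. We use an approximate form of genericity instead. The \emph{defect} of a matrix is the largest difference between the matching number and the rank of a submatrix. We prove that a round of reduction increases a certain width of the cancelled submatrix by at most twice the defect plus one. It then suffices to find complexes for which the defect is $O(N/\log N)$ and the width is linear in $N$.

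Several ingredients have precedents. Our width is a form of directed pathwidth, and the bound on it is modelled on the classical comparison of pathwidth with the height of elimination trees \citep{Bodlaender1995} and with cycle rank \citep{Gruber2012}, where cancellation of coefficients plays no role. Complexes made of random Latin squares were introduced by \citet{Lubotzky2015}. Shadows of random complexes were studied by \citet{Linial2016}, and our way of passing to a small quotient is similar to the pinning technique used by \citet{CojaOghlan2023} to find the rank of a sparse random matrix. What we need here is an estimate which holds for all submatrices simultaneously.

We proceed in the following order. Section~\ref{sec:preliminaries} recalls Morse reductions and relates them to the Morse height. Section~\ref{sec:width} contains the deterministic part of the argument, summarized in Theorem~\ref{theo:Obstruction}. Random Latin complexes are defined in Section~\ref{sec:Latin}, where we also prove their expansion. Their defect is estimated in Section~\ref{sec:defect}. The main result, Theorem~\ref{theo:Main}, is proved in Section~\ref{sec:main}, together with a version for complexes with trivial homology. We close with some remaining questions.

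\section{Preliminaries}\label{sec:preliminaries}

Throughout, $\F$ is a field, all complexes are finite, and $\log$ is the natural logarithm.

\subsection{Matrices and matchings}

Let $A$ be a matrix over $\F$ with row set $E$ and column set $T$. For $P\subseteq E$ and $Q\subseteq T$, we write $A[P,Q]$ for the corresponding submatrix and $\rk(P,Q)$ for its rank. A row and a column are \emph{adjacent} if their common entry is nonzero. This defines a bipartite graph, in which $N(X)$ denotes the set of rows adjacent to at least one column of $X\subseteq T$.

The \emph{matching number} $\nu(P,Q)$ is the largest size of a matching between $P$ and $Q$ in this graph. Expanding a nonzero minor shows that $\rk(P,Q)\leq\nu(P,Q)$. In particular, an invertible submatrix has a perfect matching. We will use the K\H{o}nig--Ore formula \citep[Chapter~1]{Lovasz1986}:
\begin{equation}\label{eq:Ore}
\nu(P,Q)=\min_{X\subseteq Q}\big(|Q|-|X|+|N(X)\cap P|\big).
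\end{equation}

When $A[P,Q]$ is invertible, its \emph{Schur complement} is the matrix
\[
S=A[E\setminus P,T\setminus Q]-A[E\setminus P,Q]\,A[P,Q]^{-1}A[P,T\setminus Q].
\]
By block elimination, for all $R\subseteq E\setminus P$ and $C\subseteq T\setminus Q$,
\begin{equation}\label{eq:Schur}
\rk(P\cup R,Q\cup C)=|Q|+\rk S[R,C].
\end{equation}
Moreover, if $S[R,C]$ is invertible, then its Schur complement in $S$ equals that of $A[P\cup R,Q\cup C]$ in $A$. This is the \emph{quotient formula}.

\subsection{Lefschetz complexes and Morse reductions}

A \emph{Lefschetz complex} $K$ over $\F$ is a chain complex of $\F$-vector spaces with a distinguished basis in each dimension. The basis elements are its \emph{cells}. We denote by $\kappa(\tau,\sigma)$ the coefficient of $\sigma$ in $\partial\tau$. When it is nonzero, $\sigma$ is a \emph{facet} of $\tau$ and $\tau$ is a \emph{cofacet} of $\sigma$. The \emph{$p$-th boundary matrix} has a row for each $(p-1)$-cell and a column for each $p$-cell. A simplicial complex becomes a Lefschetz complex once its simplices are oriented.

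To \emph{cancel} a pair $(\sigma,\tau)$ with $\kappa(\tau,\sigma)\neq0$ is to delete both cells and to replace the other coefficients by
\[
\kappa'(y,x)=\kappa(y,x)-\frac{\kappa(y,\sigma)\,\kappa(\tau,x)}{\kappa(\tau,\sigma)}.
\]
The result is a Lefschetz complex with the same homology \citep{Kaczynski1998}.

\begin{defn}[Gradient]
A \emph{gradient} on $K$ is a set $\cV$ of mutually disjoint pairs $(\sigma,\tau)$, with $\sigma$ a facet of $\tau$, which contains no cyclic sequence of $\ell\geq2$ distinct pairs $(\sigma_i,\tau_i)$ such that $\sigma_{i+1}$ is a facet of $\tau_i$ for every $i$ modulo $\ell$.
\end{defn}

Let $P$ and $Q$ be the sets of $(p-1)$-cells and $p$-cells which $\cV$ pairs with each other, and let $A$ be the $p$-th boundary matrix. The absence of cycles means that the pairs can be numbered so that $A[P,Q]$ is upper triangular with nonzero diagonal. Consequently, the pairs of $\cV$ can be cancelled successively, in any order. The outcome is the \emph{Morse complex} $K/\cV$ \citep{Kozlov2005, Skoldberg2006}. Its cells are the unpaired cells of $K$, and its $p$-th boundary matrix is the Schur complement of $A[P,Q]$ restricted to these cells.

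\begin{defn}[Rounds of reduction]
A \emph{reduction of $K$ in $r$ rounds} is a sequence of Lefschetz complexes $K=K_0,K_1,\dots,K_r$ such that $K_i=K_{i-1}/\cV_i$ for some gradient $\cV_i$ on $K_{i-1}$. It is \emph{complete} if the boundary operator of $K_r$ is zero.
\end{defn}

In a complete reduction, the number of $p$-cells of $K_r$ is the Betti number $\beta_p(K;\F)$. A complete reduction in one round is thus the same as a perfect gradient.

\begin{ex}
A triangulated dunce hat is contractible but not collapsible, so it has no perfect gradient. Its standard triangulation has a gradient with one unpaired cell in each of the dimensions $0$, $1$ and $2$. In the Morse complex, the boundary of the $2$-cell is a nonzero multiple of the $1$-cell, so a second round completes the reduction.
\end{ex}

\subsection{Depth posets and Morse height}

A \emph{filter} on $K$ is an injective function $f$ from the cells to $\R$ such that $f(\sigma)<f(\tau)$ whenever $\sigma$ is a facet of $\tau$. A pair $(\sigma,\tau)$ is \emph{shallow} if $\sigma$ is the facet of $\tau$ with the largest value and $\tau$ is the cofacet of $\sigma$ with the smallest value. We recall the following facts from \citet{Edelsbrunner2023}.
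\begin{enumerate}
\item After a shallow pair is cancelled, $f$ restricts to a filter on the new complex.
\item If shallow pairs are cancelled one at a time until the boundary operator vanishes, then the pairs used are exactly the birth-death pairs of $f$. An order of the birth-death pairs obtained in this way is a \emph{shallow order}.
\item\label{fact:Extensions} The shallow orders are the linear extensions of a partial order on the birth-death pairs, called the \emph{depth poset} of $f$.
\end{enumerate}

\begin{defn}[Morse height]
The \emph{Morse height} $\height_\F(K)$ is the minimum, over all filters on $K$, of the height of the depth poset.
\end{defn}

Here, the height of a poset is the largest number of elements of a chain. Counting the steps of a chain instead would shift it by one, which does not affect our conclusions. The next proposition is all that we need to know about this invariant.

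\begin{prop}\label{prop:HeightRounds}
Every Lefschetz complex $K$ has a complete reduction in $\height_\F(K)$ rounds.
\end{prop}

\begin{proof}
Let $f$ be a filter whose depth poset has height $h=\height_\F(K)$. For $1\leq i\leq h$, let $\cV_i$ consist of the pairs at which the longest chain ending there has $i$ elements. Listing $\cV_1,\dots,\cV_h$ in succession, each in an arbitrary order, gives a linear extension, hence a shallow order by \ref{fact:Extensions}. Fix such a list, and let $K_i$ be the complex reached after the pairs of $\cV_1\cup\dots\cup\cV_i$ have been cancelled.

Any pair of $\cV_i$ could be listed first in $\cV_i$, so all of them are shallow in $K_{i-1}$. If $(\sigma,\tau)$ and $(\sigma',\tau')$ are distinct pairs of $\cV_i$ and $\sigma'$ is a facet of $\tau$ in $K_{i-1}$, then $f(\sigma')<f(\sigma)$. Therefore, $\cV_i$ is a gradient on $K_{i-1}$ and $K_i=K_{i-1}/\cV_i$. The boundary operator of $K_h$ is zero.
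\end{proof}

\section{The width of a Morse reduction}\label{sec:width}

In this section, we follow the submatrix formed by all the rows and columns cancelled so far, and we show that its pattern of nonzero entries can only gain complexity slowly. Adjacency always refers to the original matrix $A$.

\subsection{Defect and width}

\begin{defn}[Defect]
The \emph{defect} of a matrix $A$ is
\[
\defect(A)=\max_{P,Q}\big(\nu(P,Q)-\rk(P,Q)\big),
\]
where $P$ ranges over all sets of rows and $Q$ over all sets of columns.
\end{defn}

\begin{defn}[Width]
Suppose there is a perfect matching between $P$ and $Q$. The \emph{width} $w(P,Q)$ is the least integer $w$ for which $Q$ has a linear order such that
\[
|N(X)\cap P|\leq|X|+w
\]
for every initial segment $X$ of $Q$, including the empty one.
\end{defn}

\begin{ex}
A triangular matrix with nonzero diagonal has width $0$. A $k\times k$ matrix all of whose square submatrices are invertible, such as a Cauchy matrix, has defect $0$ and width $k-1$.
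\end{ex}

\begin{ex}\label{ex:Cone}
In the cone over a cycle of length $k$, the $k$ edges at the apex and the $k$ triangles form a submatrix with matching number $k$ and rank $k-1$. A complex which contains many disjoint copies of such cones has a large defect. This is why we will work with complexes having few vertices compared to their number of edges.
\end{ex}

\subsection{The effect of one round}

The following lemma is purely combinatorial. Its proof uses nested minimizers of a family of submodular functions, a standard device \citep{Topkis1978}.

\begin{lem}\label{lem:OneRound}
Suppose there is a perfect matching between $P$ and $Q$. Let $e_1,\dots,e_k$ be distinct rows outside $P$, let $t_1,\dots,t_k$ be distinct columns outside $Q$, and put
\[
P_j=P\cup\{e_{j+1},\dots,e_k\},\qquad Q_j=Q\cup\{t_1,\dots,t_j\}\qquad(0\leq j\leq k).
\]
Assume that there is a perfect matching between $P_0$ and $Q_k$, and that $\nu(P_j,Q_j)\leq|Q|+s$ for every $j$. Then,
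\[
w(P_0,Q_k)\leq w(P,Q)+2s+1.
\]
\end{lem}

\begin{proof}
We may assume $k\geq1$. Fix a perfect matching between $P$ and $Q$, so that each row of $P$ has a \emph{partner} in $Q$. For a set of columns $X$, let $U(X)$ be the set of rows in $N(X)\cap P$ whose partner is not in $X$. Since every row is adjacent to its partner,
\begin{equation}\label{eq:Unmatched}
|N(X)\cap P|=|X\cap Q|+|U(X)|.
\end{equation}
For $X\subseteq Q_j$, define $g_j(X)=|N(X)\cap P_j|-|X|+j$. By \eqref{eq:Unmatched},
\begin{equation}\label{eq:ThreeTerms}
g_j(X)=|U(X)|+\big|N(X)\cap\{e_{j+1},\dots,e_k\}\big|+\big(j-|X\setminus Q|\big),
\end{equation}
which is a sum of three non-negative terms. By \eqref{eq:Ore}, the minimum of $g_j$ equals $\nu(P_j,Q_j)-|Q|$, so it is at most $s$.

We first find nested minimizers. For $X\subseteq Q_{j-1}$ and $X'\subseteq Q_j$, we claim that
\begin{equation}\label{eq:Submodular}
g_{j-1}(X\cap X')+g_j(X\cup X')\leq g_{j-1}(X)+g_j(X').
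\end{equation}
The cardinalities of the column sets contribute equally to both sides. A row of $P_j$ is counted on the left at most as many times as on the right, because $N(X\cap X')\subseteq N(X)\cap N(X')$ and $N(X\cup X')=N(X)\cup N(X')$. The only other relevant row is $e_j$, and if it belongs to $N(X\cap X')$, then it belongs to $N(X)$. This proves \eqref{eq:Submodular}. Hence, if $X$ minimizes $g_{j-1}$ and $X'$ minimizes $g_j$, then $X\cup X'$ also minimizes $g_j$. As $g_0(\emptyset)=0$ and $g_k(Q_k)=0$, we obtain a chain
\[
\emptyset=X_0\subseteq X_1\subseteq\dots\subseteq X_k=Q_k
\]
in which $X_j$ minimizes $g_j$. Let $a_j$, $b_j$ and $c_j$ be the three terms of \eqref{eq:ThreeTerms} for $X=X_j$, so that $a_j+b_j+c_j\leq s$.

Next, let $w=w(P,Q)$ and fix an order of $Q$ realizing this width. We order $Q_k$ by listing the blocks $X_1\setminus X_0,\dots,X_k\setminus X_{k-1}$ in succession. Within a block, the columns of $Q$ come first, in their given order, and the other columns follow.

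Consider a non-empty initial segment $X$ of this order, with $X_{j-1}\subsetneq X\subseteq X_j$. We show that
\begin{equation}\label{eq:UBound}
|U(X)|\leq a_{j-1}+a_j+w.
\end{equation}
\begin{itemize}
\item If $X$ contains $X_j\cap Q$, then $U(X)\subseteq U(X_j)$ and we are done.
\item Otherwise, $X=X_{j-1}\cup(X_j\cap I)$ for some initial segment $I$ of $Q$. Take $e\in U(X)$, with partner $t\notin X$. If $e\in N(X_{j-1})$, then $e\in U(X_{j-1})$. If not, $e$ belongs to both $N(X_j)$ and $N(I)$. Since $t\notin X_j\cap I$, it follows that $e\in U(X_j)$ or $e\in U(I)$. Finally, $|U(I)|\leq w$ by \eqref{eq:Unmatched}, which gives \eqref{eq:UBound}.
\end{itemize}
At most $j+b_j$ of the rows $e_1,\dots,e_k$ lie in $N(X)\subseteq N(X_j)$, and at least $j-1-c_{j-1}$ of the columns $t_1,\dots,t_k$ lie in $X\supseteq X_{j-1}$. Together with \eqref{eq:Unmatched} and \eqref{eq:UBound}, this yields
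\begin{align*}
|N(X)\cap P_0|-|X|&\leq a_{j-1}+a_j+w+(j+b_j)-(j-1-c_{j-1})\\
&=w+(a_{j-1}+c_{j-1})+(a_j+b_j)+1\\
&\leq w+2s+1.\qedhere
\end{align*}
\end{proof}

\subsection{An obstruction to fast reductions}

For the second boundary matrix of a simplicial complex, $N(X)$ is the set of all edges of the triangles in $X$.

\begin{thm}\label{theo:Obstruction}
Let $K$ be a $2$-dimensional simplicial complex with $n$ edges, whose second boundary matrix $A$ over $\F$ has defect at most $s$. Suppose that $|N(X)|\geq q+\gamma$ for every set $X$ of exactly $q$ triangles. If a reduction of $K$ in $r$ rounds cancels $\ell$ triangles in total, then
\[
\ell<q\qquad\text{or}\qquad \ell\leq n-\gamma+r(2s+1).
\]
\end{thm}

\begin{proof}
Let $E_i$ and $T_i$ be the sets of edges and triangles which are paired with each other during the first $i$ rounds. Cancelling an edge with a vertex only deletes a row of the second boundary matrix. Hence, by induction, \eqref{eq:Schur} and the quotient formula, $A[E_i,T_i]$ is invertible and the second boundary matrix of $K_i$ consists of some of the rows of its Schur complement $S_i$.

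Since $\cV_i$ is a gradient, its pairs of an edge and a triangle can be numbered $(e_1,t_1),\dots,(e_k,t_k)$ so that the entry of $S_{i-1}$ in position $(e_a,t_b)$ vanishes for $a>b$. By \eqref{eq:Schur}, for every $0\leq j\leq k$,
\[
\rk\big(E_{i-1}\cup\{e_{j+1},\dots,e_k\},\,T_{i-1}\cup\{t_1,\dots,t_j\}\big)=|T_{i-1}|.
\]
The corresponding matching numbers are therefore at most $|T_{i-1}|+s$, and Lemma~\ref{lem:OneRound} gives $w(E_i,T_i)\leq w(E_{i-1},T_{i-1})+2s+1$. As $w(\emptyset,\emptyset)=0$, we get
\[
w(E_r,T_r)\leq r(2s+1).
\]

Now assume $\ell=|T_r|=|E_r|\geq q$. Let $X$ be the initial segment of size $q$ in an order of $T_r$ realizing the width. There are $n-\ell$ edges outside $E_r$, so
\[
q+\gamma\leq|N(X)|\leq|N(X)\cap E_r|+n-\ell\leq q+r(2s+1)+n-\ell.\qedhere
\]
\end{proof}

\section{Random Latin complexes}\label{sec:Latin}

We now introduce the complexes to which Theorem~\ref{theo:Obstruction} will be applied, and we verify its hypothesis on $N(X)$. A property holds \emph{with high probability} if its probability tends to $1$ as $m\to\infty$.

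\subsection{The model}

Let $V_1,V_2,V_3$ be disjoint sets of $m$ vertices each. Denote by $\cE$ the set of edges joining vertices of different classes, and by $\cT$ the set of the $m^3$ triangles with one vertex in each class. From now on,
\[
n=|\cE|=3m^2.
\]
A \emph{Latin square} is a subset $L\subseteq\cT$ such that every edge of $\cE$ lies in exactly one triangle of $L$. This is the usual notion, with $V_1$, $V_2$ and $V_3$ playing the roles of rows, columns and symbols.

\begin{defn}[Random Latin complex]
Let $L_1,L_2,L_3$ be independent and uniformly distributed Latin squares, and put $Y=L_1\cup L_2\cup L_3$. The \emph{random Latin complex} $K(m)$ is the simplicial complex with vertex set $V_1\cup V_2\cup V_3$, edge set $\cE$ and triangle set $Y$.
\end{defn}

This is the model of \citet{Lubotzky2015}. We take exactly three squares so that there are almost as many triangles as edges.

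\begin{lem}\label{lem:Spread}
The random set $Y$ has the following properties.
\begin{enumerate}
\item\label{lem:SpreadSize} With high probability, $n-m^{3/2}\leq|Y|\leq n$.
\item\label{lem:SpreadProb} For every $Z\subseteq\cT$, we have $\Pr(Z\subseteq Y)\leq e^{2n}(3/m)^{|Z|}$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry, a given triangle belongs to $L_i$ with probability $1/m$. Two of the squares thus share $m$ triangles on average, and the expectation of $n-|Y|\geq0$ is at most $3m$. Statement \ref{lem:SpreadSize} follows from Markov's inequality.

The number of Latin squares of order $m$ is at least $(m!)^{2m}/m^{m^2}$ \citep[Chapter~17]{vanLint2001}, hence at least $m^{m^2}e^{-2m^2}$. At most $m^{m^2-|Z'|}$ of them contain a given set $Z'$, so
\[
\Pr(Z'\subseteq L_i)\leq e^{2m^2}m^{-|Z'|}.
\]
If $Z\subseteq Y$, then one of the $3^{|Z|}$ ordered partitions $Z=Z_1\cup Z_2\cup Z_3$ satisfies $Z_i\subseteq L_i$ for all $i$. By independence, $\Pr(Z\subseteq Y)\leq3^{|Z|}e^{6m^2}m^{-|Z|}$, which is \ref{lem:SpreadProb}.
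\end{proof}

\subsection{Expansion}

Let $\widehat Y$ be the disjoint union of $L_1$, $L_2$ and $L_3$, so that each edge lies in exactly three members of $\widehat Y$. For a vertex $v$, consider the multigraph $\Lambda_v$ whose nodes are the $2m$ edges at $v$, in which each member of $\widehat Y$ containing $v$ joins its two edges at $v$. The distribution of $L_i$ is invariant under permutations of each vertex class. Therefore, $\Lambda_v$ is the union of three independent uniform perfect matchings between two sets of size $m$. For a set $S$ of nodes, let $\cut_v(S)$ be the number of edges of $\Lambda_v$ with exactly one end in $S$.

The next lemma is the usual first moment argument for expanders, going back to \citet{Pinsker1973}.

\begin{lem}\label{lem:Links}
Let $\eta=10^{-4}$. With high probability, $\cut_v(S)\geq\eta m$ for every vertex $v$ and every set $S$ of nodes of $\Lambda_v$ with $m/8\leq|S|\leq m$.
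\end{lem}

\begin{proof}
Fix $v$ and suppose that $S$ violates the conclusion. As $\Lambda_v$ is bipartite and $3$-regular, the sizes of the two parts of $S$ differ by at most $\cut_v(S)/3$. Delete nodes from the larger part to obtain parts $S_1$ and $S_2$ of a common size $a$. Then, $m/20\leq a\leq m/2$ and $\cut_v(S_1\cup S_2)\leq2\cut_v(S)<2\eta m$.

Each of the three matchings sends $S_1$ to a set whose symmetric difference with $S_2$ has fewer than $2\eta m$ elements. For given $S_1$ and $S_2$, the three images are independent uniform subsets of size $a$. This event thus has probability at most $M^3\binom ma^{-3}$, where
\[
M=\sum_{i\leq2\eta m}\binom mi\leq\Big(\frac{e}{2\eta}\Big)^{2\eta m}\leq2^{m/120}.
\]
There are $\binom ma^2$ choices of $(S_1,S_2)$, and $\binom ma\geq2^a\geq2^{m/20}$. Summing over $a$ and $v$, the probability of a violation is at most $3m^2\,2^{-m/40}$.
\end{proof}

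\begin{prop}\label{prop:Expansion}
Let $\delta=2\cdot10^{-6}$. With high probability, every set $X\subseteq Y$ of $\lfloor n/2\rfloor$ triangles satisfies
\[
|N(X)|\geq|X|+\delta n.
\]
\end{prop}

\begin{proof}
Assume that the conclusion of Lemma~\ref{lem:Links} holds, and that $D=N(X)$ has fewer than $|X|+\delta n$ edges. We regard $X$ as a subset of $\widehat Y$ by choosing one copy of each triangle. There are $3|D|$ incidences between $D$ and $\widehat Y$, of which $X$ accounts for $3|X|$. Hence, $|D|\geq|X|$, and at most $3\delta n$ members of $\widehat Y$ have edges both inside and outside $D$. Each of these contributes to the cut at exactly two vertices. Writing $D_v$ for the set of edges of $D$ at $v$, we obtain
\begin{equation}\label{eq:SmallCuts}
\sum_v\cut_v(D_v)\leq6\delta n.
\end{equation}

Put $\mu_v=\min\{|D_v|,2m-|D_v|\}$ and $\mu=\sum_v\mu_v$. We claim that $\mu>n/4$. Colour $v$ black if $|D_v|\geq m$, and white otherwise. Let $b_i$ be the proportion of black vertices in $V_i$ and let $b=(b_1+b_2+b_3)/3$. An edge whose ends have different colours is counted in $\mu$, at its white end if it belongs to $D$ and at its black end otherwise. Since $\sum_{i<j}b_ib_j\leq3b^2$, it follows that
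\[
\mu\geq m^2\sum_{i<j}(b_i+b_j-2b_ib_j)\geq2b(1-b)n.
\]
Moreover, $2|D|=\sum_v|D_v|$ differs from $2bn$ by at most $\mu$. If we had $\mu\leq n/4$, then $b$ would be within $1/8$ of $|D|/n$, hence in $[1/4,3/4]$ for large $m$. The last inequality would give $\mu\geq3n/8$, a contradiction. This proves the claim.

The vertices with $\mu_v<m/8$ contribute at most $3m^2/8=n/8$ to $\mu$, and $\mu_v\leq m$ for all $v$. So more than $3m/8$ vertices have $\mu_v\geq m/8$. At each of them, we apply Lemma~\ref{lem:Links} to $D_v$ or to its complement, and we find
\[
\sum_v\cut_v(D_v)>\frac{3m}{8}\,\eta m=\frac{\eta n}{8}>6\delta n,
\]
contrary to \eqref{eq:SmallCuts}.
\end{proof}

\section{The defect of a random Latin complex}\label{sec:defect}

Here, we show that in every submatrix of the boundary matrix of $K(m)$, almost all linear dependencies are explained by the positions of the zeros. We view $\partial t$, for $t\in\cT$, as a vector of the space $\F^{\cE}$ of $1$-chains.

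\subsection{Shadows and heavy edges}

\begin{defn}[Shadow]
The \emph{shadow} of a subspace $W\subseteq\F^{\cE}$ is the set of triangles $t\in\cT$ such that $\partial t\in W$. An edge is \emph{heavy} for $W$ if it lies in at least $\sqrt m$ triangles of the shadow. The \emph{thin shadow} of $W$ consists of the triangles of the shadow which have an edge that is not heavy.
\end{defn}

The thin shadow has at most $n\sqrt m$ elements, a vanishing proportion of $\cT$. The heavy edges may be numerous, but they span few dimensions modulo $W$.

\begin{lem}\label{lem:Heavy}
For every subspace $W\subseteq\F^{\cE}$, the edges which are heavy for $W$ span a subspace of $\F^{\cE}/W$ of dimension at most $3nm^{-1/4}$.
\end{lem}

\begin{proof}
Mark each vertex independently with probability $m^{-1/4}$. Say that a heavy edge $xy$ is \emph{missed} if there is no marked vertex $u$ for which $xyu$ belongs to the shadow. This happens with probability at most
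\[
(1-m^{-1/4})^{\sqrt m}\leq e^{-m^{1/4}}\leq m^{-1/4}.
\]
Let $G$ consist of the missed edges and of the edges with a marked end. Its expected size is at most $3nm^{-1/4}$, so we can fix a marking with $|G|\leq3nm^{-1/4}$. A heavy edge $xy$ which is not missed is congruent modulo $W$ to $\pm xu\pm yu$ for some marked $u$. Thus, all heavy edges belong to $W+\Span G$.
\end{proof}

For $H\subseteq\cE$ and $B\subseteq\cT$, we write
\[
W(H,B)=\Span\big(H\cup\{\partial t\mid t\in B\}\big).
\]

\begin{lem}\label{lem:Cover}
Let $Y\subseteq\cT$ be any set of triangles and let $A$ be the matrix with columns $\partial t$, $t\in Y$. Suppose that, for all $H\subseteq\cE$ and $B\subseteq Y$, at most $z$ triangles of $Y\setminus B$ belong to the thin shadow of $W(H,B)$. Then,
\[
\defect(A)\leq z+4nm^{-1/8}.
\]
\end{lem}

\begin{proof}
Fix $P\subseteq\cE$ and $Q\subseteq Y$. Starting from $H_0=\cE\setminus P$, define
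\[
W_i=W(H_i,Q),\qquad H_{i+1}=H_i\cup\{e\in\cE\mid e\text{ is heavy for }W_i\}.
\]
Taking the quotient by $\Span H_0$ amounts to deleting the rows outside $P$, so $\dim W_0=|H_0|+\rk(P,Q)$. The sets $H_i$ increase and have at most $n$ elements. Hence, there is an index $0\leq i<\lceil m^{1/8}\rceil$ with
\[
|H_{i+1}|-|H_i|\leq nm^{-1/8}.
\]
For this index, $i$ applications of Lemma~\ref{lem:Heavy} give
\[
\dim W_i\leq|H_0|+\rk(P,Q)+3nm^{-1/8}.
\]

Choose $B\subseteq Q$ whose boundaries form a basis of $W_i/\Span H_i$. Then, $W_i=W(H_i,B)$ and $|B|=\dim W_i-|H_i|$. Let $Z$ be the set of triangles of $Q\setminus B$ in the thin shadow of $W_i$. By hypothesis, $|Z|\leq z$.

Every triangle of $Q$ belongs to the shadow of $W_i$. So all the edges of a triangle in $Q\setminus(B\cup Z)$ are heavy for $W_i$, and those which lie in $P$ belong to $H_{i+1}\setminus H_0$. In other words, every adjacent pair of a row in $P$ and a column in $Q$ has a member in $(H_{i+1}\setminus H_0)\cup B\cup Z$. We conclude that
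\begin{align*}
\nu(P,Q)&\leq|H_{i+1}|-|H_0|+\dim W_i-|H_i|+z\\
&\leq\rk(P,Q)+4nm^{-1/8}+z.\qedhere
\end{align*}
\end{proof}

\subsection{A uniform estimate}

It remains to verify the hypothesis of Lemma~\ref{lem:Cover} for the random set $Y$. The choices of the field, of $H$ and of $B$ cost only a factor $e^{O(n)}$ in a union bound, whereas each triangle in the thin shadow gains a power of $m$.

\begin{prop}\label{prop:Defect}
With high probability, the second boundary matrix of $K(m)$ has defect at most $20n/\log m$ over every field.
\end{prop}

\begin{proof}
The shadow of $W(H,B)$ is determined by the ranks of submatrices of the integer matrix whose columns are the edges $e\in\cE$ and the boundaries $\partial t$, $t\in\cT$. These ranks depend only on the characteristic of $\F$. By Hadamard's inequality, every minor has absolute value at most $3^{n/2}$, so a larger prime gives the same ranks as characteristic zero. It is therefore enough to consider at most $2^n$ prime fields.

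Let $z=\lceil18n/\log m\rceil$. If the hypothesis of Lemma~\ref{lem:Cover} fails over one of these fields, then there are $H\subseteq\cE$, $B\subseteq\cT$ and a set $Z$ of $z$ triangles in the thin shadow of $W(H,B)$, disjoint from $B$, such that $B\cup Z\subseteq Y$. Once the field, $H$ and $B$ are fixed, the thin shadow is a deterministic set of size at most $n\sqrt m$. By Lemma~\ref{lem:Spread}\ref{lem:SpreadProb}, the probability of failure is at most
\[
2^n\cdot2^n\sum_{B\subseteq\cT}\frac{(n\sqrt m)^z}{z!}\,e^{2n}\Big(\frac3m\Big)^{|B|+z}
=4^ne^{2n}\Big(1+\frac3m\Big)^{m^3}\frac{n^z}{z!}\Big(\frac{3}{\sqrt m}\Big)^z.
\]
We have $(1+3/m)^{m^3}\leq e^n$ and $n^z/z!\leq e^n$. For $m\geq3^6$, we also have $(3/\sqrt m)^z\leq m^{-z/3}\leq e^{-6n}$. The probability of failure is then at most $(4e^{-2})^n$, which tends to zero. Outside this event, Lemma~\ref{lem:Cover} bounds the defect by $z+4nm^{-1/8}$, and this is less than $20n/\log m$ for large $m$.
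\end{proof}

\section{Lower bounds for the Morse height}\label{sec:main}

\subsection{Main theorem}

We can now combine the results of the last three sections.

\begin{thm}\label{theo:Main}
With high probability, the random Latin complex $K=K(m)$ has the following properties over every field $\F$, where $n=3m^2$.
\begin{enumerate}
\item\label{theo:MainBetti} The Betti numbers $\beta_1(K;\F)$ and $\beta_2(K;\F)$ are at most $21n/\log m$.
\item\label{theo:MainRounds} Every reduction of $K$ in at most $10^{-8}\log m$ rounds leaves at least $10^{-6}n$ cells of dimension $2$.
\item\label{theo:MainHeight} The Morse height satisfies $\height_\F(K)>10^{-8}\log m$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that $m$ is large and that the conclusions of Lemma~\ref{lem:Spread}\ref{lem:SpreadSize}, Proposition~\ref{prop:Expansion} and Proposition~\ref{prop:Defect} hold. Put $s=20n/\log m$.

Each triangle has three edges and each edge lies in at most three triangles, so $|N(X)|\geq|X|$ for all $X\subseteq Y$. By \eqref{eq:Ore}, $\nu(\cE,Y)=|Y|$, and the second boundary matrix has rank at least $|Y|-s$. Thus, $\beta_2\leq s$ and $\beta_1\leq n-|Y|+s\leq m^{3/2}+s$. This proves \ref{theo:MainBetti}.

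For \ref{theo:MainRounds}, we apply Theorem~\ref{theo:Obstruction} with $q=\lfloor n/2\rfloor$ and $\gamma=2\cdot10^{-6}n$. If $r\leq10^{-8}\log m$, then
\[
r(2s+1)\leq10^{-8}(40n+\log m)\leq5\cdot10^{-7}n.
\]
In both cases of that theorem, at most $n-1.5\cdot10^{-6}n$ triangles are cancelled. Since $|Y|\geq n-m^{3/2}$, at least $10^{-6}n$ of them remain.

A complete reduction leaves exactly $\beta_2\leq s<10^{-6}n$ cells of dimension $2$. By \ref{theo:MainRounds}, it needs more than $10^{-8}\log m$ rounds, and \ref{theo:MainHeight} follows from Proposition~\ref{prop:HeightRounds}.
\end{proof}

The number $N$ of simplices of $K(m)$ lies between $3m^2$ and $6m^2+3m$, so $\log m$ is asymptotic to $\frac12\log N$. In particular, we obtain the answer announced in the introduction.

\begin{cor}\label{coro:Unbounded}
For every integer $h$, there is a $2$-dimensional simplicial complex, in which every edge lies in at most three triangles, whose Morse height is greater than $h$ over every field.
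\end{cor}

The dimension is the least possible, since a spanning forest of a graph provides a filter in which all birth-death pairs are shallow.

\subsection{Complexes with trivial homology}

The hypotheses of Theorem~\ref{theo:Obstruction} survive a change in a small proportion of the triangles. This allows us to remove the homology altogether, at the price of letting the complex depend on the field.

\begin{thm}\label{theo:Acyclic}
Let $\F$ be a field. For every sufficiently large $m$, there is a $2$-dimensional simplicial complex $K'$ with $3m$ vertices, $n=3m^2$ edges and the $\F$-homology of a point, such that every reduction of $K'$ over $\F$ in at most $10^{-8}\log m$ rounds leaves at least $10^{-6}n$ cells of dimension $2$. In particular, $\height_\F(K')>10^{-8}\log m$.
\end{thm}

\begin{proof}
Take $K=K(m)$ as in the proof of Theorem~\ref{theo:Main}. Choose $Y_0\subseteq Y$ whose boundaries form a basis of the span of $\{\partial t\mid t\in Y\}$. The complex with triangle set $\cT$ is the join of three non-empty discrete sets, so it is simply connected. Hence, there is $Y_1\subseteq\cT\setminus Y$ such that the boundaries of $Y_0\cup Y_1$ form a basis of the space of $1$-cycles. Its size is $a=\beta_1(K;\F)\leq21n/\log m$. The complex $K'$ with edge set $\cE$ and triangle set $Y_0\cup Y_1$ has the $\F$-homology of a point, and it has $n-3m+1$ triangles.

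Deleting a column does not increase the defect, and adding one increases it by at most one. So the second boundary matrix of $K'$ has defect at most $s'=41n/\log m$. Next, let $X$ be a set of $q=\lfloor n/2\rfloor$ triangles of $K'$. Adding at most $a$ triangles to $X\cap Y$ gives a subset of $Y$ of size $q$, and these triangles bring at most $3a$ edges. By Proposition~\ref{prop:Expansion},
\[
|N(X)|\geq q+2\cdot10^{-6}n-3a.
\]
For $r\leq10^{-8}\log m$, we have $r(2s'+1)\leq8.3\cdot10^{-7}n$. Since $a=o(n)$, Theorem~\ref{theo:Obstruction} shows that at most $n-1.1\cdot10^{-6}n$ triangles are cancelled in $r$ rounds when $m$ is large. At least $10^{-6}n$ of the $n-3m+1$ triangles remain. Such a reduction is not complete, and Proposition~\ref{prop:HeightRounds} gives the last assertion.
\end{proof}

\section{Conclusion and future work}

We have shown that no fixed number of rounds of discrete Morse reduction suffices to compute the homology of simplicial complexes, whatever the field and however the gradients are chosen. Consequently, the Morse height of regular complexes is not bounded by two, or by any other constant. The obstruction compares two properties of the boundary matrix, its defect and its expansion.

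Several questions remain open. The first is the true order of growth. Between our lower bound $c\log N$ and the trivial upper bound $N/2$, we do not know whether the Morse height of a simplicial complex can grow like a power of $N$. The union bound of Proposition~\ref{prop:Defect} cannot give this, because each triangle carries only $O(\log N)$ bits of randomness.

Second, we have made no attempt to optimize the constants, and our examples are far beyond the reach of computation. It would be useful to have a small explicit simplicial complex of Morse height three. Unions of three Latin squares of modest order are natural candidates.

Finally, our complexes are not manifolds. In a triangulated $3$-manifold, each tetrahedron creates a linear dependency which the matching number does not detect, much as the vertices do in Example~\ref{ex:Cone}. Deciding whether triangulated manifolds, and spheres in particular, have bounded Morse height seems to require a notion of defect which takes these dependencies into account.

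\begin{thebibliography}{99}

\bibitem[{arXiv:2612.07313}(2026)]{Height2026}
\emph{How far is a complex from admitting a perfect discrete Morse function?} Preprint, arXiv:2612.07313, 2026.

\bibitem[Bauer(2021)]{Bauer2021}
U.~Bauer. Ripser: efficient computation of Vietoris--Rips persistence barcodes. \emph{J.~Appl. Comput. Topol.}, 5:391--423, 2021.

\bibitem[Bodlaender et~al.(1995)]{Bodlaender1995}
H.~L. Bodlaender, J.~R. Gilbert, H.~Hafsteinsson, and T.~Kloks. Approximating treewidth, pathwidth, frontsize, and shortest elimination tree. \emph{J.~Algorithms}, 18:238--255, 1995.

\bibitem[Coja-Oghlan et~al.(2023)]{CojaOghlan2023}
A.~Coja-Oghlan, A.~A. Erg\"ur, P.~Gao, S.~Hetterich, and M.~Rolvien. The rank of sparse random matrices. \emph{Random Structures Algorithms}, 62:68--130, 2023.

\bibitem[D{\l}otko and Wagner(2014)]{Dlotko2014}
P.~D{\l}otko and H.~Wagner. Simplification of complexes for persistent homology computations. \emph{Homology Homotopy Appl.}, 16(1):49--63, 2014.

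\bibitem[Edelsbrunner et~al.(2023)]{Edelsbrunner2023}
H.~Edelsbrunner, M.~Lipi\'nski, M.~Mrozek, and M.~Soriano-Trigueros. The poset of cancellations in a filtered complex. Preprint, arXiv:2311.14364, 2023.

\bibitem[Forman(1998)]{Forman1998}
R.~Forman. Morse theory for cell complexes. \emph{Adv. Math.}, 134:90--145, 1998.

\bibitem[Gruber(2012)]{Gruber2012}
H.~Gruber. Digraph complexity measures and applications in formal language theory. \emph{Discrete Math. Theor. Comput. Sci.}, 14(2):189--204, 2012.

\bibitem[Harker et~al.(2014)]{Harker2014}
S.~Harker, K.~Mischaikow, M.~Mrozek, and V.~Nanda. Discrete Morse theoretic algorithms for computing homology of complexes and maps. \emph{Found. Comput. Math.}, 14:151--184, 2014.

\bibitem[Joswig and Pfetsch(2006)]{Joswig2006}
M.~Joswig and M.~E. Pfetsch. Computing optimal Morse matchings. \emph{SIAM J. Discrete Math.}, 20:11--25, 2006.

\bibitem[Kaczynski et~al.(1998)]{Kaczynski1998}
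T.~Kaczynski, M.~Mrozek, and M.~\'Slusarek. Homology computation by reduction of chain complexes. \emph{Comput. Math. Appl.}, 35(4):59--70, 1998.

\bibitem[Kozlov(2005)]{Kozlov2005}
D.~N. Kozlov. Discrete Morse theory for free chain complexes. \emph{C.~R. Math. Acad. Sci. Paris}, 340:867--872, 2005.

\bibitem[Linial and Peled(2016)]{Linial2016}
N.~Linial and Y.~Peled. On the phase transition in random simplicial complexes. \emph{Ann. of Math. (2)}, 184:745--773, 2016.

\bibitem[Lov\'asz and Plummer(1986)]{Lovasz1986}
L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. North-Holland, 1986.

\bibitem[Lubotzky and Meshulam(2015)]{Lubotzky2015}
A.~Lubotzky and R.~Meshulam. Random Latin squares and $2$-dimensional expanders. \emph{Adv. Math.}, 272:743--760, 2015.

\bibitem[Mischaikow and Nanda(2013)]{Mischaikow2013}
K.~Mischaikow and V.~Nanda. Morse theory for filtrations and efficient computation of persistent homology. \emph{Discrete Comput. Geom.}, 50:330--353, 2013.

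\bibitem[Pinsker(1973)]{Pinsker1973}
M.~S. Pinsker. On the complexity of a concentrator. In \emph{7th International Teletraffic Conference}, pages 318/1--318/4, 1973.

\bibitem[Sk\"oldberg(2006)]{Skoldberg2006}
E.~Sk\"oldberg. Morse theory from an algebraic viewpoint. \emph{Trans. Amer. Math. Soc.}, 358:115--129, 2006.

\bibitem[Topkis(1978)]{Topkis1978}
D.~M. Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.}, 26:305--321, 1978.

\bibitem[van Lint and Wilson(2001)]{vanLint2001}
J.~H. van Lint and R.~M. Wilson. \emph{A Course in Combinatorics}. Cambridge University Press, second edition, 2001.

\end{thebibliography}

\end{document}
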